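\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\rca}{\mathsf{H}}
\newcommand{\ama}{\mathsf{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cr}{\mathcal{R}}
\newcommand{\Cb}{\mathcal{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

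\title{An Elementary Proof of Vogan's Conjecture\\ for the Dunkl Angular Momentum Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the analogue of Vogan's conjecture obtained by Calvert and De~Martino for the Dunkl angular momentum algebra. The only result of Dunkl theory that we assume is that Dunkl operators commute. One factorization computes the square of the Dirac element and shows that this square is central, and the Gram--Schmidt process, applied to principal symbols, then determines the centre. No presentation of the algebra and no classical invariant theory are needed. We also show that the statement requires a restriction in dimension two: it is false for the trivial group and for the dihedral groups of order $2m$ with $m\geq 3$ odd. We prove it in all other cases, for every parameter function.

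\medskip
\noindent\emph{Key words:} Dirac cohomology; Dunkl angular momenta; rational Cherednik algebras.

\noindent\emph{2020 Mathematics Subject Classification:} 16S32; 20F55; 81R12.
\end{abstract}

\section{Introduction}

Let $W$ be a finite reflection group of a Euclidean space $E$ of dimension $n$. If the derivatives in the infinitesimal rotations $x_i\partial_j-x_j\partial_i$ are replaced by Dunkl operators, the resulting operators generate, with $W$, the Dunkl angular momentum algebra $\ama$ of Feigin and Hakobyan \cite{FH15} (see Definition~\ref{d:AMA}). Calvert and De~Martino \cite{CDM22} attached to $\ama$ a family of Dirac elements $\fD_C$, on the model of the theories for real groups \cite{HP02} and graded Hecke algebras \cite{BCT12}. Their main result \cite[Theorem~5.4]{CDM22} is an analogue of Vogan's conjecture: up to anticommutators with $\fD_C$, the centre of $\ama$ comes from the centre of the group algebra of a cover of $W$. It follows that non-zero Dirac cohomology determines the central character.

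Most of the work in that proof goes into two preparatory results. The first computes $\fD_0^2$. The square is expanded according to the overlap of pairs of indices, reduced by the commutation and crossing relations of \cite{FH15}, and compared with the Casimir element of $\mathfrak{sl}(2)$ in two more calculations. This part can be shortened with the SCasimir of $\mathfrak{osp}(1|2)$; see \cite{DGV,DOV18,Le95,OSS09} and \cite[Section~4]{CDM22}. The second result describes the centre of $\ama$. In \cite[Theorem~5]{FH15}, separate calculations show that the angular Calogero--Moser Hamiltonian lies in $\ama$ and is central. A monomial basis of $\ama$ then reduces the problem to the Poisson centre of the classical angular momenta, which is taken from invariant theory. The version in \cite[Section~2]{CDM22} also uses classical invariant theory, along with the description of $\ama$ as a centralizer \cite{CiDM20}. The later treatment of the total angular momentum algebra in \cite{CDO} relies on invariant theory as well.

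In this paper we prove both results directly from the formula for the Dunkl operators. There are three simplifications. First, we compute the square before studying the centre, and find $\fD_0^2=Q\otimes1$ (see Proposition~\ref{p:square}). An element commutes with its square, so $Q$ is a central element of $\ama$ with no further calculation (see Corollary~\ref{c:central}). Second, we never need to know which symbols occur in $\ama$. It suffices that $\ama$ commutes with the Euler operator and with $|x|^2$. The symbol of a central element is then determined by its values on orthonormal pairs of vectors, which form one orbit of $\mathsf{SO}(n)$ when $n\geq3$ (see Theorem~\ref{t:centre}). This replaces the basis theorem, the centralizer theorem and the invariant theory. Third, Vogan's conjecture follows because $u+v$ divides $f(u^2)-f(v^2)$ (see Theorem~\ref{t:Vogan}).

Several ingredients are borrowed. The factorization in Proposition~\ref{p:square} is a form of the SCasimir identity from the works cited above. The way we isolate the scalar elements of $W$ in the leading symbol is adapted from \cite{FH15}. The use of transitivity, followed by induction on the order, is Helgason's method for invariant operators on two-point homogeneous spaces \cite{He59}.

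The theorem of \cite{CDM22} is stated with no condition on $n$. For $n=2$, however, the centre of $\ama$ behaves differently, as Bellamy, Feigin and Hird have shown \cite{BFH}. We find that the theorem itself is then false for the trivial group and the dihedral groups of order $2m$ with $m\geq3$ odd (see Proposition~\ref{p:false}). These are the only groups that we exclude.

The paper is arranged as follows. Section~\ref{s:prelim} realizes $\ama$ by differential-reflection operators. Section~\ref{s:Clifford} introduces the Dirac elements and computes the square, and Section~\ref{s:centre} determines the centre. Section~\ref{s:Vogan} deduces Vogan's conjecture for $n\geq3$ and its consequence for Dirac cohomology. Section~\ref{s:low} settles dimensions one and two.

\section{Preliminaries}\label{s:prelim}

We identify $E$ and $E^*$ with $\bbr^n$ through an orthonormal basis. The reflection group $W\subset\mathsf{O}(n)$ need not be irreducible or essential. Choose positive roots $\alpha>0$, with reflections $s_\alpha$, and complex numbers $c_\alpha$ depending only on the conjugacy class of $s_\alpha$. The element $Z=\sum_{\alpha>0}c_\alpha s_\alpha$ is central in $\bbc W$.

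\begin{Definition}[\cite{EG02,FH15}]\label{d:AMA}
The \emph{rational Cherednik algebra} $\rca$ is generated by $\bbc W$ and two copies of the $W$-module $\bbc^n$, with bases $x_1,\dots,x_n$ and $y_1,\dots,y_n$. The group acts on both copies by conjugation, and
\begin{equation}\label{e:RCA}
[x_i,x_j]=[y_i,y_j]=0,\qquad
[y_i,x_j]=\delta_{ij}+2\sum_{\alpha>0}c_\alpha\frac{\alpha_i\alpha_j}{|\alpha|^2}s_\alpha .
\end{equation}
The \emph{Dunkl angular momentum algebra} is the subalgebra $\ama\subset\rca$ generated by $W$ and the elements $M_{ij}=x_iy_j-x_jy_i$. We denote its centre by $Z(\ama)$.
\end{Definition}

Put $W_0=W\cap\{\pm\Id\}$ and $\Cr=\bbc W_0$. Since the $M_{ij}$ are quadratic, $\Cr\subset Z(\ama)$.

Let $\Diff$ be the algebra of differential operators on $E$ with rational coefficients. For $P\in\Diff$ of order at most $d$, let $\sigma_d(P)(x,\xi)$ be its symbol of order $d$, which is homogeneous of degree $d$ in $\xi$. An element of the smash product $\Diff\#W$ has a unique expression $z=\sum_w z_ww$ with $z_w\in\Diff$. Its \emph{order} is the largest order $d$ of a coefficient $z_w$, and its \emph{leading symbols} are the $\sigma_d(z_w)$. An operator of negative order is zero. We write $w(P)=wPw^{-1}$.

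Dunkl's theorem \cite{Du89} says that the operators $\partial_i+\sum_{\alpha>0}c_\alpha\frac{\alpha_i}{\alpha\cdot x}(1-s_\alpha)$ commute. Sending $y_i$ to these operators therefore defines a homomorphism $\rca\to\Diff\#W$ (see \cite[Section~4]{EG02}). The one-form $\sum_{\alpha>0} c_\alpha\,d\log(\alpha\cdot x)$ is closed and $W$-invariant, so subtracting its components from the $\partial_i$ is an automorphism of $\Diff\#W$. After composing with it, we have
\begin{equation}\label{e:Dunkl}
y_i\longmapsto\partial_i-\sum_{\alpha>0}c_\alpha\frac{\alpha_i}{\alpha\cdot x}s_\alpha .
\end{equation}
By \eqref{e:RCA}, a non-zero element of $\rca$ can be written as $\sum f_{\beta,w}(x)y^\beta w$ with polynomials $f_{\beta,w}$. If $d$ is the largest $|\beta|$ that occurs, its image has order $d$ and leading symbols $\sum_{|\beta|=d}f_{\beta,w}(x)\xi^\beta$. Hence we may regard $\rca$ as a subalgebra of $\Diff\#W$, and its elements have polynomial leading symbols.

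Write $\bx\cdot\by=\sum_i x_iy_i$, and define $\by\cdot\bx$, $\bx^2$ and $\by^2$ in the same way. Put
\[
H=\sum_i x_i\partial_i+\frac n2,\qquad \phi=Z+\frac n2-1,\qquad L_{ij}=x_i\partial_j-x_j\partial_i .
\]
Formula \eqref{e:Dunkl} gives $\bx\cdot\by=\sum_i x_i\partial_i-Z$, and \eqref{e:RCA} gives $\by\cdot\bx-\bx\cdot\by=n+2Z$. Thus
\begin{equation}\label{e:dots}
\bx\cdot\by=H-1-\phi,\qquad \by\cdot\bx=H+1+\phi .
\end{equation}
In particular $H\in\rca$. Formula \eqref{e:Dunkl} also gives
\begin{equation}\label{e:M}
M_{ij}=L_{ij}+\sum_{\alpha>0}f_{ij}^\alpha\, s_\alpha ,
\end{equation}
where the $f_{ij}^\alpha$ are rational functions, homogeneous of degree zero. Each term here commutes with $H$ and $\bx^2$, and so does $W$. Therefore
\begin{equation}\label{e:angular}
[H,\ama]=0=[\bx^2,\ama].
\end{equation}

\section{Clifford algebra and Dirac elements}\label{s:Clifford}

\subsection{The covers of $W$}

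Let $\Cc$ be the complex Clifford algebra of $E$, with generators $e_1,\dots,e_n$ and relations $e_ie_j+e_je_i=2\delta_{ij}$. The unit vectors of $E$ generate the group $\mathsf{Pin}\subset\Cc^\times$. Sending a unit vector $v$ to the reflection $s_v$ defines the double cover $\pi\colon\mathsf{Pin}\to\mathsf{O}(n)$, and $vuv^{-1}=-s_v(u)$ for $u\in E$. As in \cite{CDM22}, put $\tilde W=\pi^{-1}(W)$ and $\hat W=\tilde W\times W_0$, and define the homomorphism
\[
\rho\colon\bbc\hat W\to\ama\otimes\Cc,\qquad \rho(\tilde w,\varepsilon)=\pi(\tilde w)\varepsilon\otimes\tilde w .
\]
Let $Z\hat W$ be the centre of $\bbc\hat W$. Through the factor $W_0$ we also view $\Cr$ as a subalgebra of $Z\hat W$, so that $\rho(b)=b\otimes1$ for $b\in\Cr$. We often abbreviate $h\otimes1$ to $h$ for $h\in\rca$.

\subsection{The Dirac elements and the square}

\begin{Definition}[\cite{CDM22}]
For $C\in Z\hat W$, the \emph{Dirac element} $\fD_C\in\ama\otimes\Cc$ is
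\[
\fD_C=\fD_0+\rho(C),\qquad\text{where}\quad \fD_0=\sum_{i<j}M_{ij}\otimes e_ie_j-\phi\otimes1 .
\]
\end{Definition}

The \emph{admissible} elements of \cite{CDM22} are the $C\in Z\hat W$ fixed by a certain anti-linear anti-involution; $C=1$ is an example. We allow every central $C$.

\begin{Proposition}\label{p:square}
The element $\fD_0$ commutes with $\rho(\hat W)$, and
\[
\fD_0^2=Q\otimes1,\qquad\text{where}\quad Q=(H-1)^2-\bx^2\by^2 .
\]
\end{Proposition}

\begin{proof}
Let $\ux=\sum_i x_i\otimes e_i$ and $\uy=\sum_i y_i\otimes e_i$, so that $\ux^2=\bx^2$ and $\uy^2=\by^2$. The commutator $[y_i,x_j]$ is symmetric in $i$ and $j$, whence $y_ix_j-y_jx_i=-M_{ij}$. Together with \eqref{e:dots}, this gives
\begin{equation}\label{e:products}
\ux\,\uy=H-1+\fD_0,\qquad \uy\,\ux=H+1-\fD_0 .
\end{equation}
Conjugation by an element of $\rho(\hat W)$ fixes $H$ and multiplies $\ux$ and $\uy$ by a common sign. Hence it fixes $\fD_0$. Next, \eqref{e:products} and $\ux H=(H-1)\ux$ yield
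\[
\bx^2\by^2=\ux\,(2H-\uy\,\ux)\,\uy=(2H-2-\ux\,\uy)\,\ux\,\uy=(H-1-\fD_0)(H-1+\fD_0).
\]
By \eqref{e:angular}, the last product is $(H-1)^2-\fD_0^2$.
\end{proof}

\begin{Corollary}\label{c:central}
The element $Q$ belongs to $Z(\ama)$.
\end{Corollary}

\begin{proof}
We have $Q\in\ama$ because $\fD_0^2\in\ama\otimes\Cc$. The coefficient of $e_ie_j$ in the identity $[\fD_0^2,\fD_0]=0$ reads $[Q,M_{ij}]=0$. Finally, $W$ commutes with $H$, $\bx^2$ and $\by^2$.
\end{proof}

\section{The centre of the angular momentum algebra}\label{s:centre}

Put $q(x,\xi)=|x|^2|\xi|^2-(x\cdot\xi)^2$. The reflection terms in \eqref{e:Dunkl} have order zero. So $(-Q)^k$ has order $2k$, and its only non-zero leading symbol is $q^k$, at the identity of $W$. In particular, the powers of $Q$ are linearly independent over $\Cr$.

\begin{Theorem}\label{t:centre}
If $n\geq3$, then $Z(\ama)$ is the polynomial ring $\Cr[Q]$.
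\end{Theorem}

\begin{proof}
Let $z=\sum_w z_ww\in Z(\ama)$ be non-zero, of order $d$, with leading symbols $p_w$. By Corollary~\ref{c:central} and induction on $d$, it suffices to lower the order of $z$ by subtracting an element of $\Cr[Q]$. By \eqref{e:M}, the coefficient of $w$ in $M_{ij}z=zM_{ij}$ gives
\begin{equation}\label{e:key}
L_{ij}z_w-z_w\,w(L_{ij})=\sum_{\alpha>0}\Big(z_{ws_\alpha}\,(ws_\alpha)(f^\alpha_{ij})-f^\alpha_{ij}\,s_\alpha(z_{s_\alpha w})\Big).
\end{equation}

The right side has order at most $d$. Taking symbols of order $d+1$, we get $(\ell_{ij}-w(\ell_{ij}))p_w=0$, where $\ell_{ij}=x_i\xi_j-x_j\xi_i$. If $p_w\neq0$, then $w$ acts trivially on $\wedge^2E$ and so preserves every plane. As $n\geq3$, every line is an intersection of two planes, so $w$ is a scalar. Thus $p_w=0$ for $w\notin W_0$.

Now let $w\in W_0$. The element $ws_\alpha=s_\alpha w$ is not a scalar, so the right side of \eqref{e:key} has order at most $d-1$. The left side is $[L_{ij},z_w]$. Moreover $[H,z_w]=[z_w,\bx^2]=0$, by \eqref{e:angular} and the $W$-invariance of $H$ and $\bx^2$. The Leibniz rule therefore gives
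\begin{align*}
0&=\sigma_d([L_{ij},z_w])=(x_i\partial_{x_j}-x_j\partial_{x_i}+\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i})\,p_w,\\
0&=\sigma_d([H,z_w])=(x\cdot\partial_x-d)\,p_w,\\
0&=\sigma_{d-1}([z_w,\bx^2])=2\,(x\cdot\partial_\xi)\,p_w .
\end{align*}
That is, the polynomial $p_w(x,\xi)$ is invariant under $\mathsf{SO}(n)$, is homogeneous of degree $d$ in $x$ as well as in $\xi$, and is unchanged when a multiple of $x$ is added to $\xi$.

As $n\geq3$, the group $\mathsf{SO}(n)$ is transitive on orthonormal pairs, so $p_w$ has a single value $\lambda_w$ on them. Replacing $\xi$ by $-\xi$ shows that $\lambda_w=0$ if $d$ is odd. For linearly independent $x,\xi\in E$, let $\xi'$ be the component of $\xi$ orthogonal to $x$. Then
\[
p_w(x,\xi)=p_w(x,\xi')=\lambda_w|x|^d|\xi'|^d=\lambda_w\,q(x,\xi)^{d/2}.
\]
Such pairs are dense and some $p_w$ is non-zero. Hence $d$ is even, and $z-\sum_{w\in W_0}\lambda_w(-Q)^{d/2}w$ has order less than $d$.
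\end{proof}

\section{Vogan's conjecture and Dirac cohomology}\label{s:Vogan}

\subsection{The Vogan homomorphism}

\begin{Definition}
The pair $(E,W)$ is \emph{exceptional} if $n=2$ and $W$ is either trivial or dihedral of order $2m$ with $m\geq3$ odd.
\end{Definition}

\begin{Theorem}\label{t:Vogan}
Suppose that $(E,W)$ is not exceptional, and let $C\in Z\hat W$. There is a unital algebra homomorphism $\zeta_C\colon Z(\ama)\to Z\hat W$ such that each $z\in Z(\ama)$ satisfies
\begin{equation}\label{e:Vogan}
z\otimes1=\rho(\zeta_C(z))+\fD_Ca+a\fD_C
\end{equation}
for some $a\in\ama\otimes\Cc$. One can choose $a$ to commute with $\fD_C$.
\end{Theorem}

\begin{proof}
Let $n\geq3$; the other dimensions are treated in Proposition~\ref{p:low}. By Theorem~\ref{t:centre}, $z=f(Q)$ for a unique $f\in\Cr[t]$, so $\zeta_C(z)=f(C^2)$ defines a homomorphism. In $\Cr[u,v]$ we can write
\[
f(u^2)-f(v^2)=2(u+v)\,g(u,v).
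\]
By Proposition~\ref{p:square}, we may substitute the commuting elements $u=\fD_0$ and $v=\rho(C)$. The result is \eqref{e:Vogan} with $a=g(\fD_0,\rho(C))$.
\end{proof}

\begin{Remark}
The element $Q-1=H^2-2H-\bx^2\by^2$ is the Casimir element $\Omega$ of $\mathfrak{sl}(2)$ (see \cite[Section~2.1]{DOV18}). For $n\geq3$ we thus have $\zeta_C(\Omega)=C^2-1$, and $\zeta_C$ is the homomorphism constructed in \cite{CDM22}.
\end{Remark}

\subsection{Dirac cohomology}

Fix an irreducible $\Cc$-module $S$. For an $\ama$-module $X$, let $D_C$ be the operator by which $\fD_C$ acts on $X\otimes S$. The \emph{Dirac cohomology} of $X$ is
\[
H(X,C)=\ker D_C/(\ker D_C\cap\im D_C).
\]
The group $\hat W$ acts on it through $\rho$. We recover \cite[Theorem~5.12]{CDM22}.

\begin{Corollary}\label{c:character}
Suppose that $(E,W)$ is not exceptional and that $Z(\ama)$ acts on $X$ by a character $\chi$. If $\tau$ is an irreducible representation of $\hat W$ with $\Hom_{\hat W}(\tau,H(X,C))\neq0$, then
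\[
\chi(z)=\frac{\Tr\tau(\zeta_C(z))}{\dim\tau}\qquad\text{for all }z\in Z(\ama).
\]
\end{Corollary}

\begin{proof}
The element $z\otimes1-\rho(\zeta_C(z))=2a\fD_C$ annihilates $\ker D_C$. So $\zeta_C(z)$ acts by $\chi(z)$ on $\ker D_C$, and hence on its subquotient $\tau$.
\end{proof}

\section{Dimensions one and two}\label{s:low}

Let $n=2$, and put $M=M_{12}$ and $\omega=e_1e_2$, so that $\omega^2=-1$. We have $wM=\det(w)Mw$ for $w\in W$. The elements $M^jw$ are linearly independent, as their leading symbols show, so $\ama=\bbc[M]\#W$. Since $\phi=Z$ anticommutes with $M$,
\begin{equation}\label{e:plane}
\fD_0=M\otimes\omega-Z,\qquad Q=Z^2-M^2 .
\end{equation}
Every rotation now commutes with $M$. This is why \cite[Lemma~2.9]{CDM22}, and with it the proof given there, does not extend to $n=2$.

Suppose that $W$ is dihedral of order $2m$, where $m\geq1$, and let $K$ be its rotation subgroup. Conjugation by any reflection inverts $K$. Let $\bbc K^\pm$ be the $\pm1$-eigenspaces of this involution of $\bbc K$. The centralizer of $M$ in $\ama$ is the commutative algebra $\bbc[M]\otimes\bbc K$. Taking invariants under a reflection gives (compare \cite{BFH})
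\begin{equation}\label{e:planecentre}
Z(\ama)=\bbc[M^2]\,\bbc K^+\oplus M\,\bbc[M^2]\,\bbc K^- .
\end{equation}
Note that $Z^2\in\bbc K^+$. Also $Zb=0$ for $b\in\bbc K^-$, because $Z$ both commutes and anticommutes with $b$.

\begin{Proposition}\label{p:low}
Theorem~\ref{t:Vogan} holds for the non-exceptional pairs with $n\leq2$.
\end{Proposition}

\begin{proof}
If $n=1$, then $\ama=\Cr$, and we take the inclusion $\Cr\subset Z\hat W$ and $a=0$. If $n=2$ and $m=1$, then $Z(\ama)=\bbc[Q]$ by \eqref{e:plane} and \eqref{e:planecentre}, and the proof given for $n\geq3$ applies.

It remains to treat $n=2$ with $m$ even, in which case $-\Id\in W$. Let $\Cb=\rho(Z\hat W)$. The algebra $\rho(\bbc\hat W)$ contains $1\otimes\omega=\rho(\omega,-\Id)$. A lift $\tilde w$ of $w\in K$ lies in $\bbc[\omega]$, so this algebra also contains $w\otimes1=\rho(\tilde w)(1\otimes\tilde w^{-1})$. Thus it contains $\bbc K^+\otimes1$ and $\bbc K^-\otimes\omega$. These two spaces commute with $\rho(\hat W)$, since vectors anticommute with $\omega$. Averaging preimages under conjugation by $\hat W$ shows that both lie in $\Cb$. Furthermore,
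\[
M^2=Z^2-\fD_0^2,\qquad Mb\otimes1=-\fD_0\,(b\otimes\omega)\quad\text{for } b\in\bbc K^- .
\]
By \eqref{e:planecentre}, it follows that $Z(\ama)\otimes1\subset\Cb[\fD_0]$.

The commutative algebra $\Cb[\fD_0]$ is a polynomial ring over $\Cb$, because $b\fD_0^j$ has degree exactly $j$ in $M$ when $0\neq b\in\Cb$. The substitution $\fD_0\mapsto-\rho(C)$ thus gives a homomorphism $\psi\colon Z(\ama)\to\Cb$, and $z\otimes1-\psi(z)=2a\fD_C$ with $a\in\Cb[\fD_0]$. Finally, $Z\hat W$ is a finite product of copies of $\bbc$, and $\rho\colon Z\hat W\to\Cb$ is the projection onto some of the factors. Repeating one coordinate in the remaining factors gives a unital algebra section. Let $\zeta_C$ be $\psi$ followed by this section.
\end{proof}

The exceptional pairs, which include $S_3$ acting on the plane, cannot be added to the theorem.

\begin{Proposition}\label{p:false}
Let $(E,W)$ be exceptional, let the $c_\alpha$ be arbitrary, and take the admissible element $C=1$. There are two $\ama$-modules with different central characters whose Dirac cohomologies contain a common irreducible $\hat W$-module. No map $\zeta_1\colon Z(\ama)\to Z\hat W$ satisfies \eqref{e:Vogan}, even if $a$ is not required to commute with $\fD_1$.
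\end{Proposition}

\begin{proof}
Here $\hat W=\tilde W$. We construct modules $X_0$ and $X_1$ with different central characters $\chi_0$ and $\chi_1$, such that $Q$ acts by $1$ on both and the two kernels of $D_1=D_0+1$ contain the same irreducible module $\tau$. This suffices. Indeed, $D_0^2=1$ makes $D_1$ diagonalizable, so $\ker D_1\cap\im D_1=0$ and $H(X_k,1)=\ker D_1$. If \eqref{e:Vogan} held, a non-zero vector $v$ in the copy of $\tau$ would satisfy
\[
\big(\chi_k(z)-\tau(\zeta_1(z))\big)v=D_1av\in\ker D_1\cap\im D_1=0 .
\]
As $\tau(\zeta_1(z))$ is a scalar, this would force $\chi_0=\chi_1$.

Choose a basis $u_\pm$ of $S$ with $\omega u_\pm=\pm\ii u_\pm$. If $W$ is trivial, take the two characters $M\mapsto\pm\ii$ of $\ama=\bbc[M]$. Then $D_0=\pm\ii\omega$, so each kernel is a line, on which $\tilde W=\{\pm1\}$ acts by its non-trivial character.

Now let $m\geq3$ be odd. Put $\eta=e^{\ii\theta}$ and $\tilde r=\cos\theta+\omega\sin\theta$, where $\theta$ is the angle between adjacent mirrors of $W$. Then $\eta$ has order $2m$, the rotation $r=\pi(\tilde r)$ generates $K$, and $\tilde ru_\pm=\eta^{\pm1}u_\pm$. Fix a reflection $s\in W$ and put $\kappa=\sum_{\alpha>0}c_\alpha$. Choose $\mu_0\in\bbc$ with $\mu_0^2=1-\kappa^2$, and let $\mu_1=-1$. For $k=0,1$, define a module $X_k$ over $\ama=\bbc[M]\#W$, with basis $v_\pm$, by
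\[
Mv_\pm=\pm\ii\mu_kv_\pm,\qquad rv_\pm=\eta^{\pm2k}v_\pm,\qquad sv_\pm=v_\mp .
\]
Both modules have central characters by \eqref{e:planecentre}, and these differ on $r+r^{-1}$.

On $X_0$ we have $Z=\kappa s$, so $Q=\kappa^2+\mu_0^2=1$. On $X_0\otimes u_+$, the operator $D_0$ is the traceless involution $\ii M-\kappa s$, which has the eigenvalue $-1$. On $X_1$ we have $Z=0$, because $Z(r-r^{-1})=0$ and $r-r^{-1}$ acts invertibly. Hence $Q=1$ there too, and $D_0(v_+\otimes u_-)=-v_+\otimes u_-$.

In both cases, then, $\ker D_1$ contains a vector $v\neq0$ with $\rho(\tilde r)v=\eta v$. The group $\tilde W$ is generated by $\tilde r$ and a lift $\tilde s$ of $s$, which satisfy $\tilde s^2=1$ and $\tilde s\tilde r\tilde s=\tilde r^{-1}$. Since $\eta\neq\eta^{-1}$, the vectors $v$ and $\rho(\tilde s)v$ span an irreducible module $\tau$, whose isomorphism class does not depend on $k$.
\end{proof}

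\end{document}
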